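\documentclass[a4paper,12pt]{article}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}

\title{Short cycle covers of cubic graphs with few short circuits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\numberwithin{definition}{section}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{conjecture}[definition]{Conjecture}

\newtheorem*{thmmain}{Theorem~\ref{thmmain}}
\newtheorem*{corAT}{Corollary~\ref{corAT}}
\newtheorem*{corSmall}{Corollary~\ref{corSmall}}
\newtheorem*{thmDom}{Theorem~\ref{thmDom}}

\begin{document}

\maketitle

\begin{abstract}
We show that the $7/5$ conjecture of Alon and Tarsi holds for bridgeless cubic graphs of girth at least $20$, and that three cycles suffice for the cover. More generally, if $g\ge 20$ and a bridgeless cubic graph with $m$ edges has at most $k$ circuits shorter than $g$, then it has a cycle cover of length at most $4/3\cdot(1+1/g)\cdot m+3k$. The proof rests on two bounds on the size of $T$-joins, both derived from a structure theorem of Sebő. We also show that every subdivision of a cubic graph with a dominating circuit has a cycle cover of length at most $14/9\cdot m\approx 1.556m$. The conjecture itself remains open, even for cubic graphs.
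\end{abstract}

\section{Introduction}

Graphs in this paper may have parallel edges and loops. A \emph{cycle} is a subgraph with all degrees even, and a \emph{circuit} is a connected $2$-regular subgraph. A \emph{cycle cover} is a family of cycles whose union contains every edge, and its \emph{length} is the total number of edges of its members. The central problem about such covers is due to Alon and Tarsi \cite{AT}.

\begin{conjecture}[Short Cycle Cover Conjecture]\label{sccc}
A bridgeless graph with $m$ edges can be covered by cycles of total length at most $7/5\cdot m$.
\end{conjecture}

The Petersen graph attains this bound. Jamshy and Tarsi \cite{JT} showed that Conjecture~\ref{sccc} is at least as strong as the Cycle Double Cover Conjecture. The latter was proved in 2026 by OpenAI (see \cite{Oum}), but a double cover has length $2m$.

For arbitrary bridgeless graphs, the bound $5/3\cdot m$ was obtained in \cite{AT} and by Bermond, Jackson, and Jaeger \cite{BJJ}. Song and Zhu \cite{SZ} lowered it by a logarithmic term. A nowhere-zero $5$-flow gives the bound $8/5\cdot m$ \cite{JRT}, and the Fulkerson Conjecture would give $22/15\cdot m$ \cite{FR}. For cubic graphs, Kaiser et al.\ \cite{kaiser} proved the bound $34/21\cdot m$, Candráková and Lukoťka \cite{CL} the bound $8/5\cdot m$, and Lukoťka \cite{L} the bound $212/135\cdot m$. In the absence of $5$-circuits, the bound in \cite{CL} drops to $14/9\cdot m$.

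These proofs for cubic graphs start from a $2$-factor and lose most on its short circuits. The second cover used in \cite{kaiser,CL,SZ} has length at most $4/3\cdot m+3c$, where $c$ is the number of circuits of the $2$-factor. For girth $g$ this is at most $(4/3+2/g)\cdot m$, which gives Conjecture~\ref{sccc} for cubic graphs of girth at least $30$. This is the closest earlier result known to us.

We change the argument in two places. We use the $2$-factor only to find a $4$-flow with few zero edges, and then build the cover from a second, nearly spanning cycle. We also bound the number of zero edges by a min--max theorem instead of by the size of a spanning tree.

\begin{thmmain}
Let $g\ge 20$. Every bridgeless cubic graph with $m$ edges and at most $k$ circuits shorter than $g$ has a cover by three cycles of length at most $4/3\cdot(1+1/g)\cdot m+3k$.
\end{thmmain}

\begin{corAT}
Every bridgeless cubic graph with $m$ edges and girth at least $20$ has a cover by three cycles of length at most $7/5\cdot m$.
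\end{corAT}

No connectivity assumption is needed. The class contains infinitely many snarks, since Kochol \cite{K} constructed snarks of arbitrarily large girth. The first of our two changes is also useful for smaller girth.

\begin{corSmall}
Every bridgeless cubic graph with $m$ edges and girth at least $g$ has a cover by three cycles of length at most $(4/3+5/(3g))\cdot m$. For $g=10$ this is $3/2\cdot m$.
\end{corSmall}

Our last result allows arbitrary subdivisions of edges, which is the main difficulty of the general problem. A circuit is \emph{dominating} if it contains at least one end of every edge.

\begin{thmDom}
Let $G$ be a subdivision of a cubic graph with a dominating circuit. If $G$ has $m$ edges, then it has a cover by at most four cycles of length at most $14/9\cdot m$.
\end{thmDom}

The Dominating Cycle Conjecture (see \cite{Zhang}) predicts that every cyclically $4$-edge-connected cubic graph has such a circuit. The proof of Theorem~\ref{thmDom} uses Ulyanov's recent solution \cite{U} of Sabidussi's compatibility conjecture.

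These results fall short of Conjecture~\ref{sccc}. They also do not improve the known bounds for the class of all bridgeless graphs or of all bridgeless cubic graphs.

\section{Finding small $T$-joins}

Let $H$ be a graph and let $T\subseteq V(H)$. A \emph{$T$-join} is a set of edges in which precisely the vertices of $T$ have odd degree. It exists if and only if every component of $H$ contains an even number of vertices of $T$. A \emph{join} is a $V(H)$-join. In a cubic graph the complement of a join is a cycle.

Let $F$ be a $2$-factor of a cubic graph $G$. The vertices of $G/F$ are the circuits of $F$, and its edges are those of the perfect matching $E(G)\setminus E(F)$. Whenever we speak of $T$-joins of $G/F$, the set $T$ consists of the odd circuits of $F$. These are the vertices of odd degree in $G/F$.

We will prove the following.

\begin{theorem}\label{small}
Let $g\ge 20$, and let $G$ be a cubic graph with $n$ vertices and at most $k$ circuits shorter than $g$. Let $F$ be a $2$-factor of $G$ such that $G/F$ has two disjoint $T$-joins. Then $G/F$ has two disjoint $T$-joins, each with at most $4n/(5g)+6k/5$ edges.
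\end{theorem}

\subsection{A tree of odd cuts}

We start from the following theorem of Sebő \cite{Sebo}.

\begin{theorem}\label{sebo}
Let $J$ be a minimum $T$-join of a connected bipartite graph, and let $r$ be a vertex. Give weight $-1$ to the edges of $J$ and weight $1$ to the other edges. Let $\pi(v)$ be the minimum weight of a path from $r$ to $v$. Then $|\pi(u)-\pi(v)|=1$ for every edge $uv$. Moreover, let $K$ be a component of the subgraph induced by $\{v:\pi(v)\le i\}$, where $i$ is an integer. Then exactly one edge of $J$ leaves $K$ if $r\notin K$, and no edge of $J$ leaves $K$ if $r\in K$.
\end{theorem}

The next lemma restates it in the form that we need.

\begin{lemma}\label{tree}
Let $H$ be a connected graph whose minimum $T$-join has $\tau$ edges. There is a tree with $2\tau$ edges whose nodes are of two kinds, \emph{regions} and \emph{links}, such that
\begin{enumerate}
\item the regions are non-empty sets that partition $V(H)$, and each edge of the tree joins a region to a link;
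\item the ends of each edge of $H$ lie in one region, or in two regions adjacent to a common link;
\item for each edge of the tree, the regions on either side of it together contain an odd number of vertices of $T$.
\end{enumerate}
In particular, no link is a leaf.
\end{lemma}

\begin{proof}
Loops may be ignored. Subdivide each edge of $H$ once. The resulting graph $H'$ is bipartite, and its minimum $T$-join $J$ has $2\tau$ edges. Apply Theorem~\ref{sebo} with $r\in V(H)$. The vertices with $\pi$ even are exactly those of $H$.

Take as nodes the pairs $(i,K)$, where $\min\pi\le i\le\max\pi$ and $K$ is a component of the subgraph of $H'$ induced by $\{v:\pi(v)\le i\}$. For $i<\max\pi$, join $(i,K)$ to the node $(i+1,K')$ with $K\subseteq K'$. This gives a tree. Nodes with $i$ odd are links. A node $(i,K)$ with $i$ even is the region $\{v\in K:\pi(v)=i\}$. This set is non-empty: either $i=\max\pi$, or some edge leaves $K$ and its end in $K$ has value $i$. Thus property 1 holds.

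If $w$ subdivides an edge $uv$ of $H$, then the regions of $u$ and $v$ are adjacent to the link $(\pi(w),K)$ with $w\in K$. This gives property 2.

Call an edge of the tree \emph{odd} if it satisfies property 3. The edge from $(i,K)$ to its parent is odd exactly when an odd number of edges of $J$ leave $K$. By Theorem~\ref{sebo}, this number is then one. Each edge of $J$ leaves $K$ for exactly one node $(i,K)$. Hence the tree has exactly $2\tau$ odd edges.

Suppose that an edge between a region $X$ and a link $z$ is not odd. If $z$ is a leaf, delete it. Otherwise choose another neighbour $Y$ of $z$, identify $X$ and $Y$ into the region $X\cup Y$, and keep one edge from this region to $z$. The new edge is odd exactly when $Yz$ was, and the other edges keep their parity. Both operations preserve properties 1 and 2 and the number of odd edges. We repeat them until all edges are odd.
\end{proof}

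\subsection{Joins in subcubic graphs}

\begin{lemma}\label{join}
Let $L$ be a connected bridgeless graph of even order $n$, with $s$ vertices of degree $2$ and all other vertices of degree $3$. Then $L$ has a join with at most $n/2+s/4$ edges.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{tree} with $T=V(L)$. Let $b(X)$ be the degree of a region $X$ in the tree. Then
\begin{equation}\label{eqjoin}
2\tau-n=\sum_X \bigl(b(X)-|X|\bigr).
\end{equation}

Deleting $X$ from the tree splits $V(L)\setminus X$ into $b(X)$ sets, which we call \emph{branches}. Each branch has odd size, so $b(X)-|X|$ is even. By property 2, every edge that leaves a branch ends in $X$. At least two edges leave each branch. If the branch has no vertex of degree $2$, then the number of these edges is odd, and so it is at least three.

Let $q(X)$ be the number of branches that contain a vertex of degree $2$. We get $3|X|\ge 3b(X)-q(X)$. If $b(X)-|X|$ is positive, then it is at least $2$. In that case $q(X)\ge 6$ and
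\[
b(X)-|X|\le \frac{q(X)}{3}\le \frac{q(X)-2}{2}.
\]

Consider the smallest subtree that contains every region with a vertex of degree $2$. It has at most $s$ leaves, and a region with $q(X)\ge 6$ has degree $q(X)$ in it. Therefore the sum of $q(X)-2$ over these regions is at most $s$. By (\ref{eqjoin}), we have $2\tau-n\le s/2$.
\end{proof}

\subsection{Proof of Theorem~\ref{small}}

Let $M=E(G)\setminus E(F)$ and $H=G/F$. Every circuit of $G$ contains an edge of $F$. For each circuit shorter than $g$, choose one such edge and insert $g$ new vertices into it. We obtain a graph $G^+$ of girth at least $g$ with at most $gk$ new vertices. From now on we regard the circuits of $F$ as circuits of $G^+$. The \emph{size} of a set of these circuits is the number of vertices of $G^+$ on them.

\begin{lemma}\label{sparse}
Let $X$ and $Y$ be non-empty sets of circuits of $F$, not necessarily disjoint. If $X$ has size $x$ and $Y$ has size at most $2g$, then fewer than $5x/g$ vertices of $X$ are joined by $M$ to vertices of $Y$. In particular, there are fewer than $x/4$ such vertices.
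\end{lemma}

\begin{proof}
Let $C$ and $C'$ be circuits of $F$, possibly equal, of lengths $p$ and $p'$. View them as circles, and give the torus $C\times C'$ the metric that adds the distances in the two coordinates. Mark each point $(a,b)$ with $ab\in M$.

Suppose that two marked points at distance $d$ come from different edges. They give a closed walk of length $d+2$ that uses each of these two edges once, so $d\ge g-2$. Two marked points that come from the same chord are at distance at least $2(g-1)$. Hence the open balls of radius $(g-2)/2$ around the marked points are disjoint. As $p,p'\ge g$, each ball has area $(g-2)^2/2$. So there are at most $2pp'/(g-2)^2$ marked points.

Summing over $C\in X$ and $C'\in Y$ gives at most $4gx/(g-2)^2$ vertices. This is less than $5x/g$ for $g\ge 20$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{small}]
Choose disjoint $T$-joins $A$ and $B$ of $H$ with $|A|+|B|$ minimum, named so that $|A|\ge|B|$. Then $A$ is a minimum $T$-join of $H-B$. Apply Lemma~\ref{tree} to each component of $H-B$, and root each tree at a region. The trees have $2|A|$ edges in total. Every link $z$ has a parent region and $j(z)\ge 1$ child regions, so
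\begin{equation}\label{eqcount}
\sum_z \bigl(j(z)+1\bigr)=2|A|.
\end{equation}

We use discharging. Call a vertex of $G^+$ \emph{free} if it is incident with no edge of $M\setminus B$. Free vertices receive charge $3/2$, and other vertices receive charge $1$. The free vertices are the ends of the edges of $B$ and the new vertices. Hence the total charge is at most
\begin{equation}\label{eqtotal}
n+|B|+3gk/2.
\end{equation}
Each region collects the charge of its vertices.

A region is \emph{small} if its size is at most $2g$, and \emph{large} otherwise. For each edge of $M\setminus B$ that joins the parent $P$ of a link to a child $X$ of that link, we move charge as follows.
\begin{itemize}
\item If $P$ is small, then $X$ sends $1/2$ to $P$.
\item If $P$ is large, then $P$ sends $3/10$ to $X$.
\end{itemize}
The roots end with non-negative charge. We claim that the children of each link $z$ end with total charge at least $0.65\,g\,(j+1)$, where $j=j(z)$.

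Let $P$ be the parent of $z$, and let $X$ be a child of $z$ of size $x$. Note that $x\ge g$. Let $u$ be the number of vertices of $X$ joined by $M\setminus B$ to $P$. Let $i$ be the number of vertices of $X$ joined by $M\setminus B$ to children of $z$, including $X$ itself. By property 2 of Lemma~\ref{tree}, each of the other $x-u-i$ vertices of $X$ is free or is joined to a region two levels below $X$. The final charge of $X$ is therefore at least the corresponding entry of the following table.
\begin{center}
\begin{tabular}{c|cc}
 & $X$ small & $X$ large\\\hline
$P$ large & $x+(x-u-i)/2+0.3u$ & $0.7x$\\
$P$ small & $x+(x-u-i)/2-u/2$ & $0.7x-0.2u$
\end{tabular}
\end{center}
We also note that if $j=1$ and $x<1.3g$, then $i=0$. Indeed, $X$ is then a single circuit, and a chord would create a circuit shorter than $g$.

\medskip
\noindent Case 1: $P$ is large.
A small child has charge at least $x\ge g$, and a large child has charge at least $1.4g$. This proves the claim for $j\ge 2$, since then $j\ge 0.65(j+1)$. It also proves the claim for $j=1$ unless $x<1.3g$. In the remaining case $i=0$, and the charge is at least $1.5x-0.2u\ge 1.3x\ge 1.3g$.

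\medskip
\noindent Case 2: $P$ is small.
By Lemma~\ref{sparse}, we have $u<5x/g\le x/4$. A large child has charge at least $0.65x\ge 1.3g$. A small child has charge at least $x-u/2\ge 0.875g$. This proves the claim for $j\ge 3$, since then $0.875j\ge 0.65(j+1)$. It also proves the claim for $j\le 2$ when some child is large.

Assume that $j\le 2$ and that all children are small. Lemma~\ref{sparse} gives $i<x/2$, so each child has charge at least $1.5x-u-i/2\ge x$. This suffices if $j=2$, or if $j=1$ and $x\ge 1.3g$.

Finally, let $j=1$ and $x<1.3g$, so that $i=0$. Since $u$ is an integer and $u<5x/g\le 5+(x-g)$, we have $u\le 4+(x-g)$. The charge is at least
\[
1.5x-u\ge 1.5g-4\ge 1.3g,
\]
where the last inequality uses $g\ge 20$. The claim follows.

\medskip
Every region other than a root is a child of exactly one link. The claim, together with (\ref{eqcount}) and (\ref{eqtotal}), gives
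\[
1.3g\,|A|\le n+|B|+3gk/2.
\]
As $|B|\le|A|$ and $1.3g-1\ge 1.25g$, we obtain $|B|\le|A|\le 4n/(5g)+6k/5$.
\end{proof}

\section{Short cycle covers}

In this section we turn the results on $T$-joins into cycle covers. We denote symmetric difference by $+$.

\begin{theorem}\label{thmmain}
Let $g\ge 20$. Every bridgeless cubic graph with $m$ edges and at most $k$ circuits shorter than $g$ has a cover by three cycles of length at most $4/3\cdot(1+1/g)\cdot m+3k$.
\end{theorem}

\subsection{The cover}

It is well known that every bridgeless cubic graph $G$ has a $2$-factor $F$ such that $G/F$ has a nowhere-zero $\mathbb{Z}_2^2$-flow. This follows from theorems of Edmonds \cite{edmonds} and Jaeger \cite{jaeger}; see \cite{kaiser}. At each vertex of $G/F$, the degrees in the three non-zero flow values have the same parity. Hence the edges with any one value form a $T$-join, and $G/F$ has two disjoint $T$-joins.

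The next proof uses a standard device, that of adding one cycle to each of the three cycles of a $4$-flow (see, for example, \cite{SZ}). We choose the added cycle by Lemma~\ref{join}, after the flow has been fixed.

\begin{lemma}\label{cover}
Let $F$ be a $2$-factor of a cubic graph $G$ with $m$ edges, and let $A$ and $B$ be disjoint $T$-joins of $G/F$. Then $G$ has a cover by three cycles of length at most $4/3\cdot m+5/2\cdot|A|$.
\end{lemma}

\begin{proof}
Let $M=E(G)\setminus E(F)$, and give colour $3$ to the edges of $M\setminus A$. Since $A$ is a $T$-join, each circuit of $F$ has an even number of vertices incident with colour $3$. We can therefore colour the edges of $F$ by $1$ and $2$ so that the colour changes exactly at these vertices. For $i=1,2,3$, let $C_i$ be the set of edges of $G-A$ whose colour is not $i$. The sets $C_1,C_2,C_3$ are cycles, and they cover each edge of $G-A$ twice. In particular, $G-A$ is bridgeless.

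As $B$ is a $T$-join of $G/F-A$, each component of $G-A$ contains an even number of odd circuits of $F$, and so it has even order. The graph $G-A$ has $2m/3$ vertices. Of these, $2|A|$ have degree $2$ and the rest have degree $3$. Applying Lemma~\ref{join} to each component, we obtain a join $J$ of $G$ with
\[
J\cap A=\emptyset \qquad\text{and}\qquad |J|\le m/3+|A|/2.
\]

The set $D=E(G)\setminus J$ is a cycle that contains $A$. The cycles $C_1+D$, $C_2+D$, and $C_3+D$ cover the edges of $J$ twice, the edges of $A$ three times, and all other edges once. Their total length is $m+|J|+2|A|\le 4/3\cdot m+5/2\cdot|A|$.
\end{proof}

\subsection{Proof of Theorem~\ref{thmmain}}

\begin{proof}[Proof of Theorem~\ref{thmmain}]
Take a $2$-factor $F$ such that $G/F$ has two disjoint $T$-joins. Choose $A$ and $B$ by Theorem~\ref{small}, with $n=2m/3$. By Lemma~\ref{cover}, there is a cover by three cycles of length at most
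\[
\frac43\, m+\frac52\left(\frac{4n}{5g}+\frac{6k}{5}\right)
=\frac43\left(1+\frac1g\right)m+3k. \qedhere
\]
\end{proof}

Taking $g=20$ and $k=0$, we get the bound of Conjecture~\ref{sccc}.

\begin{corollary}\label{corAT}
Every bridgeless cubic graph with $m$ edges and girth at least $20$ has a cover by three cycles of length at most $7/5\cdot m$.
\end{corollary}

\begin{corollary}\label{corSmall}
Every bridgeless cubic graph with $m$ edges and girth at least $g$ has a cover by three cycles of length at most $(4/3+5/(3g))\cdot m$. For $g=10$ this is $3/2\cdot m$.
\end{corollary}

\begin{proof}
Deleting a circuit from a $T$-join leaves a $T$-join. In Lemma~\ref{cover} we may thus assume that $A$ is a forest in $G/F$. Then $|A|<|V(G/F)|\le 2m/(3g)$.
\end{proof}

\subsection{Graphs with a dominating circuit}

\begin{theorem}\label{thmDom}
Let $G$ be a subdivision of a cubic graph with a dominating circuit. If $G$ has $m$ edges, then it has a cover by at most four cycles of length at most $14/9\cdot m$.
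\end{theorem}

As in \cite{kaiser,CL}, we construct two covers and take a convex combination of their lengths. Let $G_0$ be the cubic graph and let $C$ be its dominating circuit. Note that $G_0$ is connected and bridgeless. Each edge of $G_0$ has the length of the corresponding path in $G$. Let $f$ be the length of $C$.

\begin{lemma}\label{first}
The graph $G$ has a cover by at most four cycles of length $2m-f$.
\end{lemma}

\begin{proof}
Ulyanov \cite[Corollary~7.1]{U} proved that a cubic graph with a dominating circuit $C$ has a family of at most five cycles that includes $C$ and covers every edge exactly twice. Remove $C$ from this family.
\end{proof}

\begin{lemma}\label{second}
The graph $G$ has a cover by three cycles of length at most $4/3\cdot m+f/2$.
\end{lemma}

\begin{proof}
By Edmonds' theorem \cite{edmonds}, the vector with all entries $1/3$ is a convex combination of perfect matchings of $G_0$. Choose a random perfect matching $M$ accordingly, and let $F$ be the complementary $2$-factor.

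Every circuit of $F$ meets $C$, so $F\cup C$ is a connected spanning subgraph. It therefore contains a set of edges whose vertices of odd degree are the ends of the edges of $M\setminus C$. Together with $M\setminus C$, this set forms a cycle. Add to this cycle a uniformly random cycle of $F\cup C$, and call the result $D$. Then $D$ contains $M\setminus C$. As $F\cup C$ is bridgeless, $D$ contains each edge of $F\cup C$ with probability $1/2$.

The cycles $C$, $C+F$, and $D$ cover $G_0$. Given $M$, the expected number of times that an edge is covered is as follows.
\begin{center}
\begin{tabular}{c|cc}
 & in $F$ & in $M$\\\hline
in $C$ & $3/2$ & $5/2$\\
not in $C$ & $3/2$ & $1$
\end{tabular}
\end{center}
Each edge lies in $M$ with probability $1/3$. On average, an edge of $C$ is thus covered $11/6$ times and any other edge $4/3$ times. The expected length of the cover is $4/3\cdot m+f/2$, so some outcome has at most this length.
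\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmDom}]
The shorter of the covers from Lemmas~\ref{first} and~\ref{second} has length at most
\[
\frac13\,(2m-f)+\frac23\left(\frac43\,m+\frac f2\right)=\frac{14}{9}\,m. \qedhere
\]
\end{proof}

\end{document}
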